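# A short proof of the Alama–Bronsard–Millot theorem without vortex balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alama, Bronsard and Millot computed the Γ-limit of a planar Ginzburg–Landau energy just above the critical rotation, when vortices accumulate on a curve. We give a short, self-contained proof. The vortex-ball construction and the Jacobian estimate are replaced by one inequality, obtained by averaging $d^2\ge|d|$ over the winding numbers $d$ of all circles. The recovery sequence is obtained by sampling the vortices independently. No regularity of the concentration set is needed.

## 1. Introduction

### The theorem

Let $D\subset\mathbb R^2$ be a smooth, bounded, simply connected domain with Dirichlet Green function $G$. Let $C_0^{0,1}(D)$ be the space of Lipschitz functions vanishing on $\partial D$, extended by zero outside $D$. Fix $\zeta\in C_0^{0,1}(D)$ with $\zeta\ge0$ and $\zeta_{\max}:=\max\zeta>0$. Then $\Sigma:=\{\zeta=\zeta_{\max}\}$ is a compact subset of $D$.

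Write $L=|\ln\varepsilon|$, and let $\omega=\omega(\varepsilon)>0$ satisfy $\omega\to\infty$ and $\omega/L\to0$ as $\varepsilon\to0$. For $u\in H^1(D;\mathbb C)$ put $j(u)=u\wedge\nabla u$ and

$$
E_\varepsilon(u)=\int_D\frac{|\nabla u|^2}{2}+\frac{(1-|u|^2)^2}{4\varepsilon^2},
$$

$$
F_\varepsilon(u)=\frac1{\omega^2}\left[E_\varepsilon(u)+\Big(\frac{L}{2\zeta_{\max}}+\omega\Big)\int_D\nabla^\perp\zeta\cdot j(u)\right],
$$

where $\nabla^\perp=(-\partial_2,\partial_1)$. Let $\mathcal M$ be the set of nonnegative Radon measures in $H^{-1}(D)$ supported in $\Sigma$, and let $I(\mu)=\frac12\iint G\,d\mu\,d\mu$.

**Theorem.** *Let $\varepsilon\to0$ along an arbitrary sequence.*

*(i) If $\sup F_\varepsilon(u_\varepsilon)<\infty$, there is $\mu\in\mathcal M$ such that, along a subsequence,*

$$
\omega^{-1}\operatorname{curl}j(u_\varepsilon)\to\mu\quad\text{strongly in }(C_0^{0,1}(D))^*.\tag{1}
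$$

*(ii) If (1) holds with $\mu\in\mathcal M$, then $\liminf F_\varepsilon(u_\varepsilon)\ge I(\mu)-\zeta_{\max}\,\mu(D)$.*

*(iii) For every $\mu\in\mathcal M$ there are $u_\varepsilon\in H^1(D;\mathbb C)$ satisfying (1) and $F_\varepsilon(u_\varepsilon)\to I(\mu)-\zeta_{\max}\,\mu(D)$.*

### Previous work

This is Theorem 1.1 of Alama, Bronsard and Millot [2], who assume in addition that $\Sigma$ is a $C^2$ Jordan curve or arc. They observe that only (iii) uses this assumption, and they indicate extensions to finite unions of such curves and to regions bounded by them.

Their proof of (i) and (ii) relies on the vortex-ball lower bound of Jerrard [5] and Sandier [8] and on the Jacobian estimate of Jerrard and Soner [6], in the forms of [9, Theorems 4.1 and 6.1]. It sorts the balls into three classes and adds a lower bound on annuli. When $\omega=O(\ln L)$, it also needs a second growth of the balls and test functions adapted to them. Their proof of (iii) first treats bounded densities. It reaches general measures by cutting the curve into arcs, straightening the arcs, mollifying and diagonalizing.

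I know of no other proof of the theorem. The refined lower bounds of [10] also use the ball construction. The short proofs of [1] concern energies of order $L$, hence a bounded number of vortices.

### What is new

1. Parts (i) and (ii) follow together from one explicit inequality, Proposition 2, which is proved with Plancherel's theorem and the coarea formula. No balls are grown or merged, and all rates $\omega$ are treated at once.
2. Part (iii) is proved directly for every $\mu\in\mathcal M$, without regularizing $\mu$ or separating the vortices. The hypothesis on $\Sigma$ disappears.
3. No result from Ginzburg–Landau theory is quoted in the proof.

Several ingredients have precedents. Lemma 1(a) is a planar form of the Fefferman–de la Llave decomposition of the Coulomb energy [3, 4]. Slicing by the level sets of $|u|$ comes from Sandier [8]. Completing a square with an auxiliary vector field is used, for example, in [11]. Averaging a discrete energy over independent points is the classical way to compare transfinite diameter and capacity [7]. Once the points are chosen, our trial function is essentially that of [2].

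## 2. Conventions

Replacing $(\zeta,\omega,\mu)$ by $(\zeta/\zeta_{\max},\ \zeta_{\max}\omega,\ \mu/\zeta_{\max})$ divides both $F_\varepsilon$ and the limit functional by $\zeta_{\max}^2$. So **we assume $\zeta_{\max}=1$.**

We write $\|\cdot\|_1$ for the $L^1$ norm, or the total variation, on $D$. We use the dual norm

$$
\|\sigma\|_*=\sup\{\langle\sigma,\varphi\rangle:\ \varphi\in C_0^{0,1}(D),\ \operatorname{Lip}\varphi\le1\}.
$$

The vorticity $\nu=\operatorname{curl}j(u)=2\det\nabla u$ satisfies $\|\nu\|_1\le2E_\varepsilon(u)$ and $\langle\nu,\varphi\rangle=-\int_D j(u)\cdot\nabla^\perp\varphi$. Thus

$$
\omega^2F_\varepsilon(u)=E_\varepsilon(u)-(L/2+\omega)\langle\nu,\zeta\rangle.\tag{2}
$$

For real or complex $v\in H^1(D)$, the arithmetic–geometric mean inequality gives

$$
\int_D\big|1-|v|^2\big|\,|\nabla v|\le\sqrt2\,\varepsilon E_\varepsilon(v).\tag{3}
$$

We use two standard facts.

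**(A)** A sequence of signed measures bounded in $\|\cdot\|_1$ has a subsequence converging weakly-$*$ in $C_0(D)^*$. By Arzelà–Ascoli, such convergence implies convergence in $\|\cdot\|_*$.

**(B)** A measure $\mu\ge0$ with compact support in $D$ lies in $H^{-1}(D)$ exactly when the following supremum is finite, and then

$$
\sup_{g\in C_c^\infty(D)}\Big(\langle\mu,g\rangle-\frac12\int_D|\nabla g|^2\Big)=\frac12\|\mu\|_{H^{-1}}^2=I(\mu).
$$

For smooth $\mu$ the last equality is Green's representation. The general case follows by radial mollification, because the mollified kernels converge to the superharmonic kernel $G$ from below.

## 3. Averaging over all circles

For a bounded, compactly supported Borel vector field $w$ on $\mathbb R^2$, let

$$
d_w(x,r)=\frac1{2\pi}\int_{\partial B(x,r)}w\cdot\tau\,d\mathcal H^1,
$$

where $\tau$ is the counterclockwise unit tangent.

**Lemma 1.** *(a) For every such $w$,*

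$$
\int_0^\infty\!\!\int_{\mathbb R^2}d_w(x,r)^2\,dx\,\frac{dr}{r^3}\le\frac12\int_{\mathbb R^2}|w|^2.
$$

*(b) For $\Gamma\subset\mathbb R^2$ and $r>0$, the set of $x$ such that $\partial B(x,r)$ meets $\Gamma$ has outer measure at most $4\pi r\,\mathcal H^1(\Gamma)$.*

*Proof.* (a) With $e_\theta=(\cos\theta,\sin\theta)$, we have $d_w(x,r)=\frac r{2\pi}\int_0^{2\pi}w(x+re_\theta)\cdot e_\theta^\perp\,d\theta$. Its Fourier transform in $x$ is

$$
i\,rJ_1(r|\xi|)\ \widehat w(\xi)\cdot\xi^\perp/|\xi|,
$$

where $J_k$ denotes the Bessel function. The relations $J_0'=-J_1$ and $J_1'=J_0-J_1/t$ give $(J_0^2+J_1^2)'=-2J_1^2/t$. Since $J_0^2+J_1^2$ equals $1$ at $0$ and vanishes at infinity, $\int_0^\infty J_1(t)^2\,dt/t=\frac12$. Now apply Plancherel's theorem.

(b) Suppose a set contains a point $y$ and has diameter $\delta\le r$. The centres of the circles of radius $r$ that meet it lie in the annulus $\big||x-y|-r\big|\le\delta$, which has area $4\pi r\delta$. Sum over a cover of $\Gamma$ by such sets and take the infimum over covers. ∎

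For a single vortex, the winding number is $1$ on a set of centres of area $\pi r^2$. So (a) detects the sharp energy $\pi\,dr/r$ at each scale. We now apply this observation to an arbitrary map.

Fix $u\in C^\infty(\overline D;\mathbb C)$, and write $\rho=|u|$, $j=j(u)$, $\nu=\operatorname{curl}j$ and $E=E_\varepsilon(u)$. For $0<s\le1$ define

$$
w_s=\mathbf 1_{\{\rho^2>s\}}\frac{j}{\rho^2},\qquad j_s=\int_0^sw_t\,dt=\frac{s}{\max(s,\rho^2)}\,j.
$$

All vector fields are extended by zero outside $D$. On $\{\rho^2>s\}$, the field $w_s$ is the gradient of the local phase of $u$. The field $j_s$ is Lipschitz in $D$.

If $\rho^2\le s$, then $j_s-sj=(1-s)j$. Otherwise $j_s-sj=s(1-\rho^2)j/\rho^2$. Since $|j|\le\rho|\nabla u|$, in both cases $|j_s-sj|\le|1-\rho^2|\,|\nabla u|$. By (3),

$$
\|j_s-sj\|_1\le\sqrt2\,\varepsilon E.\tag{4}
$$

For $r>9\varepsilon$ let $s_r=1-9\varepsilon/r$ and $D_r=\{x\in D:\operatorname{dist}(x,\partial D)>r\}$. Define the *vorticity at scale $r$* by $\nu_r=0$ outside $D_r$ and

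$$
\nu_r(x)=\frac1{\pi r^2}\int_{B(x,r)}\operatorname{curl}j_{s_r}=\frac2{r^2}\int_0^{s_r}d_{w_s}(x,r)\,ds\qquad(x\in D_r).\tag{5}
$$

The second equality follows from the theorems of Stokes and Fubini.

**Proposition 2.** *For every Borel vector field $A$ on $D$ with $|A|\le\kappa$,*

$$
E-\int_DA\cdot j_1+\frac12\int_D|A|^2\ \ge\ \frac12\int_{9\varepsilon}^\infty(1-2\kappa r)_+\,\|\nu_r\|_1\,\frac{dr}r.\tag{6}
$$

*Proof.* Fix $s\in(0,1)$, and write $\Gamma_s=\{x\in D:\rho^2=s\}$ and $d=d_{w_s}(x,r)$. Integers satisfy $d^2\ge|d|$, and all real numbers satisfy $d^2\ge|d|-\frac14$. Since $|d_A|\le\kappa r$,

$$
(d-d_A)^2\ \ge\ (d^2-2\kappa r|d|)_+\ \ge\ (1-2\kappa r)_+|d|-\tfrac14\mathbf 1_{\{d\notin\mathbb Z\}}.\tag{7}
$$

Suppose that $x\in D_r$ and that $\partial B(x,r)$ misses $\Gamma_s$. Either $\rho^2<s$ on the whole circle and $d=0$, or $\rho^2>s$ on the whole circle and $d$ is the winding number of $u$. By Lemma 1(b), therefore,

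$$
|\{x\in D_r:d\notin\mathbb Z\}|\le4\pi r\,\mathcal H^1(\Gamma_s).
$$

Integrate (7) against $dx\,dr/r^3$ over $x\in D_r$ and $r>9\varepsilon/(1-s)$. Lemma 1(a), applied to $w_s-A$, gives

$$
\frac12\int_D|w_s-A|^2+\frac{\pi(1-s)}{9\varepsilon}\mathcal H^1(\Gamma_s)\ \ge\int_{9\varepsilon/(1-s)}^\infty(1-2\kappa r)_+\int_{D_r}|d_{w_s}|\,dx\,\frac{dr}{r^3}.\tag{8}
$$

Now integrate (8) over $s\in(0,1)$. The condition $r>9\varepsilon/(1-s)$ means $s<s_r$. So, by (5), the integral of the right side of (8) is at least the right side of (6).

For the first term on the left, recall that $|\nabla u|^2=|\nabla\rho|^2+|j|^2/\rho^2$ where $\rho>0$. Hence $\int_0^1|w_s|^2ds\le|\nabla u|^2-|\nabla\rho|^2$ almost everywhere, and

$$
\int_0^1\frac12\int_D|w_s-A|^2\,dx\,ds\le E-E_\varepsilon(\rho)-\int_DA\cdot j_1+\frac12\int_D|A|^2.
$$

For the second term, the coarea formula and (3) give

$$
\frac{\pi}{9\varepsilon}\int_0^1(1-s)\mathcal H^1(\Gamma_s)\,ds=\frac{\pi}{9\varepsilon}\int_{\{\rho<1\}}(1-\rho^2)\,2\rho|\nabla\rho|\le\frac{2\sqrt2\,\pi}{9}E_\varepsilon(\rho)\le E_\varepsilon(\rho).
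$$

Adding these two bounds proves (6). ∎

To use (6), we compare $\nu_r$ with $\nu$.

**Lemma 3.** *Let $r>9\varepsilon$ and $\varphi\in C_0^{0,1}(D)$ with $\operatorname{Lip}\varphi\le\lambda$. There is $\varphi_r\in C_0^{0,1}(D)$ such that*

$$
|\varphi_r-\varphi|\le2\lambda r,\qquad\operatorname{Lip}\varphi_r\le3\lambda,\qquad|\langle\nu_r,\varphi\rangle-s_r\langle\nu,\varphi_r\rangle|\le5\lambda\varepsilon E.
$$

*In particular, $\|\nu_r-s_r\nu\|_*\le5rE$.*

*Proof.* Let $\chi_r=\mathbf 1_{B(0,r)}/(\pi r^2)$ and $\varphi_r=\chi_r*(\mathbf 1_{D_r}\varphi)$. This function vanishes outside $D$. We can write $\varphi_r=\chi_r*\varphi-\chi_r*\psi$, where $\psi=\mathbf 1_{D\setminus D_r}\varphi$ satisfies $|\psi|\le\lambda r$. Since the measure $\nabla\chi_r$ has total variation $2/r$, the first two bounds follow.

By (5) and Fubini's theorem,

$$
\langle\nu_r,\varphi\rangle=\int_D\varphi_r\operatorname{curl}j_{s_r}=-\int_Dj_{s_r}\cdot\nabla^\perp\varphi_r.
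$$

So (4) gives the third bound. Finally, $\|\nu_r-s_r\nu\|_*\le5\varepsilon E+2r\|\nu\|_1\le5rE$. ∎

## 4. Proof of (i) and (ii)

Assume $\sup F_\varepsilon(u_\varepsilon)<\infty$. For fixed $\varepsilon$, both $F_\varepsilon$ and $u\mapsto\operatorname{curl}j(u)\in L^1$ are continuous on $H^1$. By density we may therefore assume $u_\varepsilon\in C^\infty(\overline D;\mathbb C)$. We use the notation of Section 3 with $u=u_\varepsilon$ and $\varepsilon$ small. Constants $C$ do not depend on $\varepsilon$ or $r$.

**Step 1: a rough energy bound.** Since $\rho\le1+|1-\rho^2|$, inequality (3) gives $\|j\|_1\le C(\sqrt E+\varepsilon E)$. By (2), $E\le C\omega^2+CL(\sqrt E+\varepsilon E)$. Hence $E\le CL^2$.

**Step 2: one measure for all scales.** Among the signed measures $\sigma$ on $D$ with

$$
\|\sigma-\nu\|_*\le\varepsilon^{1/3},
$$

choose one of least total variation. It exists by (A) and lower semicontinuity, since $\nu$ is a competitor. Put $M=\|\sigma\|_1$ and $X=\langle\sigma,\zeta\rangle$, so that $|X|\le M$.

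If $18\varepsilon\le r\le\sqrt\varepsilon$, then $s_r\ge\frac12$, and Lemma 3 gives $\|\nu_r/s_r-\nu\|_*\le10\sqrt\varepsilon\,E\le\varepsilon^{1/3}$. By minimality,

$$
\|\nu_r\|_1\ge s_rM\qquad(18\varepsilon\le r\le\sqrt\varepsilon).\tag{9}
$$

For $r>\sqrt\varepsilon$, Lemma 3 with $\varphi=\zeta$ gives

$$
\|\nu_r\|_1\ge\langle\nu_r,\zeta\rangle\ge s_r\langle\sigma,\zeta_r\rangle-C\varepsilon^{1/3}\ge s_rX-CrM-C\varepsilon^{1/3}.\tag{10}
$$

**Step 3: the main inequality.** Fix $g\in C_0^{0,1}(D)$. Constants and $o(1)$ terms may now depend on $g$. Apply Proposition 2 with $A=-\omega\nabla^\perp g$ and $\kappa=\omega\operatorname{Lip}g$, and keep only the scales $18\varepsilon\le r\le\omega^{-2}$. On this range $2\kappa r\le1$, so (9) and (10) give

$$
(1-2\kappa r)\|\nu_r\|_1\ \ge\ M\,\mathbf 1_{\{r\le\sqrt\varepsilon\}}+X\,\mathbf 1_{\{r>\sqrt\varepsilon\}}-C\Big(\frac\varepsilon r+\omega r\Big)M-C\varepsilon^{1/3}.
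$$

With respect to $dr/r$, the intervals $[18\varepsilon,\sqrt\varepsilon]$ and $[\sqrt\varepsilon,\omega^{-2}]$ have lengths $L/2-\ln18$ and $L/2-2\ln\omega$. The integral of $\varepsilon/r+\omega r$ over their union is at most $1$. Also, $\int_DA\cdot j_1=\omega\langle\sigma,g\rangle+o(1)$ by (4) and the choice of $\sigma$. Therefore

$$
E\ \ge\ \frac L4(M+X)+\omega\langle\sigma,g\rangle-\frac{\omega^2}2\int_D|\nabla g|^2-CM\ln\omega-o(1).
$$

By (2), $\omega^2F_\varepsilon(u_\varepsilon)=E-(L/2+\omega)X+o(1)$. Set

$$
\mu_\varepsilon=\sigma/\omega,\qquad\Delta_\varepsilon=\|\mu_\varepsilon\|_1-\langle\mu_\varepsilon,\zeta\rangle\ge0.
$$

Neither depends on $g$. Since $(\ln\omega)/\omega\to0$, we obtain

$$
F_\varepsilon(u_\varepsilon)\ \ge\ \frac L{4\omega}\Delta_\varepsilon+\langle\mu_\varepsilon,g-\zeta\rangle-\frac12\int_D|\nabla g|^2-o(1)\big(1+\|\mu_\varepsilon\|_1\big).\tag{11}
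$$

**Step 4: conclusion.** Taking $g=2\zeta$ in (11) gives

$$
C\ \ge\ \Big(\frac L{4\omega}-1\Big)\Delta_\varepsilon+(1-o(1))\|\mu_\varepsilon\|_1.
$$

Since $L/\omega\to\infty$, the masses $\|\mu_\varepsilon\|_1$ are bounded and $\Delta_\varepsilon\to0$. By (A), a subsequence of $\mu_\varepsilon$ converges to a measure $\mu$, both weakly-$*$ and in $\|\cdot\|_*$. As $\|\sigma-\nu\|_*\to0$, this proves (1).

Lower semicontinuity and $\Delta_\varepsilon\to0$ give $\|\mu\|_1\le\langle\mu,\zeta\rangle$, that is,

$$
\int_D(1-\zeta)\,d\mu^++\int_D(1+\zeta)\,d\mu^-\le0.
$$

Hence $\mu\ge0$ and $\mu$ is supported in $\Sigma$. Now discard the first term on the right of (11) and pass to the limit. For every $g$,

$$
\liminf F_\varepsilon(u_\varepsilon)\ge\langle\mu,g\rangle-\frac12\int_D|\nabla g|^2-\mu(D).
$$

By (B), $\mu\in H^{-1}(D)$ and $\liminf F_\varepsilon(u_\varepsilon)\ge I(\mu)-\mu(D)$ along our subsequence. This proves (i).

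In (ii), there is nothing to prove if the lower limit is $+\infty$. Otherwise, apply the argument above to a subsequence that attains it. ∎

## 5. Proof of (iii)

If $\mu=0$, take $u_\varepsilon=1$. Otherwise let $P=\mu/\mu(D)$, so that $I(P)<\infty$ by (B). Let $N=\lfloor\omega\mu(D)/2\pi\rfloor$, which tends to infinity.

**Step 1: the points.** Let $a_1,a_2,\ldots\in\Sigma$ be independent random points with law $P$, and put

$$
Y_N=\frac1{N^2}\sum_{\substack{i,k\le N\\ i\ne k}}G(a_i,a_k),\qquad Z_N=\Big\|\frac1N\sum_{i\le N}\delta_{a_i}-P\Big\|_*.
$$

By independence, $\mathbb EY_N\le2I(P)$. By the strong law of large numbers, the empirical measures converge weakly-$*$ to $P$ almost surely. So (A) and bounded convergence give $\mathbb EZ_N\to0$.

Put $\eta_N=(\mathbb EZ_N)^{1/2}+1/N$, which tends to $0$. Then

$$
\mathbb E(Y_N+Z_N/\eta_N)\le2I(P)+\eta_N.
$$

For each $N$, fix $a_1,\dots,a_N\in\Sigma$ at which $Y_N+Z_N/\eta_N$ is at most its mean. Both terms are nonnegative, so for these configurations

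$$
\limsup Y_N\le2I(P),\qquad Z_N\to0.\tag{12}
$$

**Step 2: the potential.** Assume $2\varepsilon<\operatorname{dist}(\Sigma,\partial D)$. For $a\in\Sigma$ write $2\pi G(x,a)=-\ln|x-a|+R_a(x)$. The function $R_a$ is harmonic, and $R_a\le\ln\operatorname{diam}D$ by the maximum principle. Let $\delta_a^\varepsilon$ be the uniform probability measure on $\partial B(a,\varepsilon)$, and put

$$
h_a(x)=-\ln\max(|x-a|,\varepsilon)+R_a(x).
$$

Then $h_a\in C_0^{0,1}(D)$, $-\Delta h_a=2\pi\delta_a^\varepsilon$ and $h_a\le2\pi G(\cdot,a)$. Since $G(\cdot,b)$ is superharmonic, for $a,b\in\Sigma$ we get

$$
\int_D|\nabla h_a|^2=2\pi\langle\delta_a^\varepsilon,h_a\rangle\le2\pi L+C,\qquad
\int_D\nabla h_a\cdot\nabla h_b=2\pi\langle\delta_a^\varepsilon,h_b\rangle\le4\pi^2G(a,b).
$$

The second bound holds however close $a$ and $b$ are. Thus $h=\sum_ih_{a_i}$ satisfies

$$
\frac12\int_D|\nabla h|^2\le\pi NL+2\pi^2N^2Y_N+CN=O(L^2).\tag{13}
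$$

**Step 3: the map.** Since $D$ is simply connected, there is a function $R_a^*$ with $\nabla R_a^*=\nabla^\perp R_a$. The unimodular map $v_a=\frac{x-a}{|x-a|}e^{-iR_a^*}$ satisfies $j(v_a)=-\nabla^\perp h_a$ outside $B(a,\varepsilon)$. Define

$$
u_\varepsilon=\rho\prod_{i=1}^Nv_{a_i},\qquad\rho(x)=\min\Big\{1,\big(\varepsilon^{-1}\min_i|x-a_i|-1\big)_+\Big\}.
$$

Because $\rho$ vanishes on every $B(a_i,\varepsilon)$, the map $u_\varepsilon$ is Lipschitz, with

$$
j(u_\varepsilon)=-\rho^2\nabla^\perp h,\qquad|\nabla u_\varepsilon|^2=|\nabla\rho|^2+\rho^2|\nabla h|^2.
$$

The set $\{\rho<1\}$ has area at most $4\pi N\varepsilon^2$, and $|\nabla\rho|\le1/\varepsilon$. Hence $E_\varepsilon(\rho)\le CN$, and (13) gives

$$
E_\varepsilon(u_\varepsilon)\le\pi NL+2\pi^2N^2Y_N+CN.\tag{14}
$$

For $\varphi\in C_0^{0,1}(D)$, the vorticity $\nu=\operatorname{curl}j(u_\varepsilon)$ satisfies

$$
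\langle\nu,\varphi\rangle=\int_D\rho^2\nabla h\cdot\nabla\varphi=2\pi\sum_i\langle\delta_{a_i}^\varepsilon,\varphi\rangle-\int_D(1-\rho^2)\nabla h\cdot\nabla\varphi.
$$

By the Cauchy–Schwarz inequality and (13),

$$
\Big\|\nu-2\pi\sum_i\delta_{a_i}\Big\|_*\le2\pi N\varepsilon+(4\pi N\varepsilon^2)^{1/2}\|\nabla h\|_{L^2}=O(\varepsilon L^2).\tag{15}
$$

Together with $Z_N\to0$ and $2\pi N/\omega\to\mu(D)$, this proves (1).

Since $\zeta(a_i)=1$, estimate (15) also gives $\langle\nu,\zeta\rangle=2\pi N+O(\varepsilon L^2)$. Insert this and (14) into (2). The terms $\pi NL$ cancel, leaving

$$
F_\varepsilon(u_\varepsilon)\le\frac12\Big(\frac{2\pi N}\omega\Big)^2Y_N-\frac{2\pi N}\omega+o(1).
$$

By (12), $\limsup F_\varepsilon(u_\varepsilon)\le\mu(D)^2I(P)-\mu(D)=I(\mu)-\mu(D)$. Part (ii) gives the matching lower bound. ∎
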